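# A short proof of the adiabatic approximation for Abelian Higgs vortex filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geevechi and Jerrard proved that a wave map or harmonic map heat flow from $\mathbb R^{d-2}$ into the $N$-vortex moduli space is followed, up to $O(\varepsilon^2)$, by a solution of the critical Abelian Higgs equations in $\mathbb R^d$. Their proof uses an asymptotic expansion whose order grows with $d$. We prove the theorem with one explicit corrector, one linear estimate and one contraction, in all dimensions. The solution exists on the whole time interval of the given map. A final section proves the accompanying stability statement.

## 1. Introduction

Fix $d\ge3$, $N\ge1$, and $\kappa_0,\kappa_1\in[0,1]$, not both zero. Points are $(t,x,z)\in\mathbb R\times\mathbb R^2\times\mathbb R^{d-2}$, and the *slow variables* are $\tau=\varepsilon t$, $y=\varepsilon z$. Repeated indices are summed over the ranges
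$$\mu,\nu\in\{0,\dots,d\},\qquad a\in\{1,2\},\qquad \alpha,\beta\in\{0,3,\dots,d\}.$$

A field $U=(\Phi,A)$ consists of a complex function and a real one-form. Put $D_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $(\Phi,\Psi)=\operatorname{Re}\bar\Phi\Psi$. Raising a spatial index changes nothing, while
$$\partial^0=-(\kappa_0\partial_t+\varepsilon\kappa_1),\qquad A^0=-\kappa_0A_0\ \text{ for every one-form},\qquad D^\mu=\partial^\mu-iA^\mu .$$
The system (dAHM) of [GJ] at critical coupling is $S[U]=0$, where
$$S_\phi=-D^\mu D_\mu\Phi+\tfrac12(|\Phi|^2-1)\Phi,\qquad S_\nu=-\partial^\mu F_{\mu\nu}-(i\Phi,D_\nu\Phi).\tag{1}$$

Static planar $N$-vortices $\mathfrak u(x;q)$ are parametrized by $q\in M_N=\mathbb C^N$, which carries a natural metric $\mathbf g$ (Section 2). The limit equation for $q(\tau,y)$ is
$$\kappa_0\nabla^{\mathbf g}_\tau\partial_\tau q+\kappa_1\partial_\tau q-\textstyle\sum_j\nabla^{\mathbf g}_{y_j}\partial_{y_j}q=0.\tag{2}$$

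### Known results

For $d=2$, Manton's geodesic approximation [M] was justified by Stuart [S] for $N=2$ and by Palvelev [P1] for all $N$. Geevechi [G] treated $d=3$, $\kappa_1=0$. The general result is the following.

**Theorem** ([GJ, Theorem 1]). *Let $q$ solve (2) on $(0,T)\times\mathbb R^{d-2}$, with values in a compact set $K$. Suppose that*
$$\Theta=\|\nabla_yq\|_{L^\infty H^L}+\kappa_0\|\partial_\tau q\|_{L^\infty H^L}<\infty,\qquad L=2d+11 .$$
*Then for some $T_0\in(0,T)$ and all small $\varepsilon$ there is a solution of $S[U]=0$ with*
$$\|(\Phi,A_1,A_2)-\mathfrak u(x;q(\varepsilon t,\varepsilon z))\|_*\le C\varepsilon^2,\qquad \|A_\alpha\|_*\le C\varepsilon,\tag{3}$$
*where*
$$\|f\|_*=\sup_{0<t<T_0/\varepsilon}\big(\|f\|_{W^{2,\infty}(\mathbb R^d)}+\kappa_0\|\partial_tf\|_{W^{1,\infty}(\mathbb R^d)}\big).$$
*The time $T_0$ is bounded below in terms of $K,\Theta$, and the other constants depend only on $K,\Theta,T_0$.*

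The "full version" in [GJ, §6] also identifies the leading term of $A_\alpha$ and allows perturbations of the initial data of size $c_0\varepsilon^2$. I know of no other proof. Recent work on static minimizers [LO] and on the planar gradient flow [Z] concerns different problems.

### Results

Let $U^\circ=(\mathfrak u(x;q),\varepsilon\chi_\alpha)$ be the leading-order ansatz of [GJ], and let $P$ be the projection onto the zero modes of $\mathfrak u(\cdot\,;q)$. Both are defined below.

**Theorem 1.** *Let $T<\infty$, and let $k>\frac d2+1$ and $m>k+\frac{d+1}2$ be integers. Let $q$ solve (2) with*
$$\sup|q|+\|\nabla_{\tau,y}q\|_{H^m((0,T)\times\mathbb R^{d-2})}\le\Theta'.$$
*For $0<\varepsilon<\varepsilon_0$ there is a solution $U_\varepsilon=U^\circ+\varepsilon^2v(\tau,x,y)$ of $S[U]=0$ on $0\le t\le T/\varepsilon$ with*
$$\|v\|_{H^{k+1}_{\tau,y}H^{k+1}_x}\le C.$$
*In particular $\|U_\varepsilon-U^\circ\|_*\le C\varepsilon^2$ and (3) hold with $T_0=T$.*

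All constants, including $\varepsilon_0$, depend only on $\Theta',T,k,m,d,N,\kappa_0,\kappa_1$. Write $|\cdot|_j$ for the norm of $H^j(\mathbb R^d)$ in the original variables $(x,z)$.

**Theorem 2.** *There is $c_0>0$ such that the following holds for small $\varepsilon$. Let Cauchy data for $V=(\psi,b)$ satisfy, at $t=0$,*
$$(i\Phi_\varepsilon,\psi)=\partial^\mu b_\mu,\qquad \kappa_0S_0[U_\varepsilon+V]=0,$$
$$\delta:=|V|_{k+1}+\kappa_0|\partial_tV|_k+\kappa_0\varepsilon^{-1}|P\partial_tV|_0\le c_0\varepsilon^2 .$$
*Then there is a solution $U_\varepsilon+V$ with these data on $0\le t\le T/\varepsilon$, and $|V|_{k+1}+\kappa_0|\partial_tV|_k\le C\delta$ throughout. In particular this solution also satisfies (3).*

**These theorems contain the result of [GJ].** In coordinates, (2) is a semilinear wave or heat equation. By differentiating it, each time derivative of $q$ costs one space derivative if $\kappa_0>0$, and two if $\kappa_0=0$. Hence $K$ and $\Theta$ control $\Theta'$ on every finite interval $(0,T_0)\subset(0,T)$, with $m=L$ or $m=\lfloor(L-1)/2\rfloor$ respectively.

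For $L=2d+11$ we may therefore take $m=d+5$ and $k=2\lfloor d/4\rfloor+4$, which is the Sobolev index in the full version of [GJ]. The orthogonality condition there says $PV=\kappa_0\partial_t(PV)=0$ at $t=0$. Since $\partial_tP=O(\varepsilon)$, it bounds the last term of $\delta$ by $C|V|_0$. See also the remark ending Section 6.

The results are slightly stronger than those of [GJ]. Every finite $T_0\le T$ is allowed. For (3) it suffices to take $L=d+3$ if $\kappa_0>0$, and $L=2d+7$ if $\kappa_0=0$.

### What is new in the proof

A slowly varying error gains a factor $\varepsilon^{-(d-2)/2}$ when measured in $H^j(\mathbb R^d)$. In [GJ] this is overcome with more than $d/4+1$ correctors. Their construction requires a hierarchy of evolution equations and weighted $L^\infty$ elliptic theory.

We work instead in Sobolev spaces of the slow variables, where nothing is lost. This requires a solution without fast oscillations. We obtain one by starting the perturbation from zero at $\tau=-1$, under an external force that is switched off by $\tau=0$. The force is chosen to conserve charge, so the Gauss law holds automatically. Finally, the Bogomolny structure makes the nonlinear response $O(\varepsilon)$, so no smallness of $T$ is needed.

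The ansatz and the gauge come from [GJ], and the splitting along zero modes from [S]. Controlling a singular limit through bounded time derivatives is Kreiss's principle [K]. Producing slow solutions by a gradual switch-on is the idea of "optimal balance" [GMO]. No lemma of [GJ] is assumed. Beyond textbook analysis, we use only the two planar facts (T) and (S) below.

## 2. Planar vortices

For $u=(\Phi,A_1,A_2)$ on $\mathbb R^2=\mathbb C$, put
$$\mathfrak B(u)=\big((D_1+iD_2)\Phi,\ F_{12}+\tfrac12(|\Phi|^2-1)\big).$$
The planar energy density differs from $\frac12|\mathfrak B(u)|^2$ by a divergence (Bogomolny's identity). So the static planar version of (1) is
$$S^{2d}(u)=\mathfrak B'(u)^*\mathfrak B(u).\tag{4}$$
Adjoints refer to the real $L^2(\mathbb R^2)$ product $\langle\cdot,\cdot\rangle$.

Let $p$ be the monic polynomial of degree $N$ with lower coefficients $q\in\mathbb C^N$, and let $h_0=\frac12\log(1+|p|^2)$.

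**(T)** (Taubes; [JT, Chapter III].) *There is a unique real $h_1\in H^2(\mathbb R^2)$ such that $h=h_0+h_1$ solves $\Delta h=\frac12(1-|p|^2e^{-2h})$. Equivalently, $\mathfrak u=(\varphi,-\partial_2h,\partial_1h)$, with $\varphi=pe^{-h}$, solves $\mathfrak B(\mathfrak u)=0$.*

Define
$$G\theta=(i\theta\varphi,\nabla_x\theta),\qquad G^*(\psi,b)=(i\varphi,\psi)-\partial_ab_a,\qquad \mathcal H=G^*G=-\Delta_x+|\varphi|^2 .$$
The operator $\mathcal H$ is injective and its potential tends to $1$ at infinity. Hence it is an isomorphism $H^{l+2}\to H^l$ for every $l\geq0$.

Call a function of $(x,q)$ a *profile* if it is a smooth map $\mathbb C^N\to H^l(\mathbb R^2)$ for every $l$. The equation for $h_1$ is
$$-\Delta h_1+\tfrac12(1-e^{-2h_1})+\tfrac12(1+|p|^2)^{-1}e^{-2h_1}=\Delta h_0 .$$
Both $(1+|p|^2)^{-1}$ and $\Delta h_0$ are profiles, and the linearization is $\mathcal H$. By elliptic regularity and the implicit function theorem, $h_1$ is a profile (as in [P2]). In particular, $\mathfrak u$ and all its derivatives are bounded, locally uniformly in $q$.

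**Zero modes.** For a direction $\xi\in\mathbb C^N$ let $\zeta=\bar p\,\partial_\xi p/(1+|p|^2)$. This function is bounded. All its derivatives in $(x,q)$ are $O(|x|^{-2})$, so they are profiles. Since $\operatorname{Re}\zeta=\partial_\xi h_0$,
$$\partial_\xi\mathfrak u-G\operatorname{Im}\zeta=\Big(\frac{e^{-h}\partial_\xi p}{1+|p|^2}-\varphi\,\partial_\xi h_1,\ \ \nabla^\perp(\operatorname{Re}\zeta+\partial_\xi h_1)-\nabla\operatorname{Im}\zeta\Big),$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. This is again a profile. Set
$$\chi_\xi=\operatorname{Im}\zeta+\mathcal H^{-1}G^*(\partial_\xi\mathfrak u-G\operatorname{Im}\zeta),\qquad n_\xi=\partial_\xi\mathfrak u-G\chi_\xi .$$
Then $n_\xi$ and $\Omega(\xi,\eta)=\partial_\xi\chi_\eta-\partial_\eta\chi_\xi$ are profiles. By construction $G^*n_\xi=0$. Differentiating $\mathfrak B(\mathfrak u)=0$ along $q$ and along gauge transformations gives $\mathfrak B'(\mathfrak u)n_\xi=0$.

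If $n_\xi=0$, then $\partial_\xi p/p=\partial_\xi h+i\chi_\xi$ has no poles. This forces $\xi=0$, because $\deg\partial_\xi p<N$. The moduli space metric is, by definition, $\mathbf g(\xi,\eta)=\langle n_\xi,n_\eta\rangle$.

Let $P$ be the orthogonal projection onto $\{n_\xi:\xi\in\mathbb C^N\}$. It maps $L^2$ into every $H^l$, smoothly in $q$, and it satisfies $PG=0$ and $G^*P=0$. With $\mathcal D_\xi(\psi,b)=(\partial_\xi\psi-i\chi_\xi\psi,\ \partial_\xi b)$ we have, for vector fields $\xi,\eta$,
$$P\mathcal D_\xi n_\eta=n_{\nabla^{\mathbf g}_\xi\eta}.\tag{5}$$
Indeed, the left side defines a connection. It is metric, because multiplication by $i\chi_\xi$ is skew. It is torsion-free, because $\mathcal D_\xi n_\eta-\mathcal D_\eta n_\xi=-G\Omega(\xi,\eta)$ for constant $\xi,\eta$.

**(S)** (Stuart [S, Theorems 2.6 and 3.1].) *For each $q$, the operator $\mathcal L=\mathfrak B'(\mathfrak u)^*\mathfrak B'(\mathfrak u)+GG^*$ has a kernel of real dimension $2N$. On the orthogonal complement of the kernel, $\langle\mathcal Lu,u\rangle\ge c\|u\|_{H^1}^2$ for some $c>0$.*

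Thus $P$ is the projection onto $\ker\mathcal L$. Write a full field as $v=(v_u,v_\alpha)$, where $v_u=(v_\phi,v_1,v_2)$. Let $P$ act on $v_u$, and give $Pv$ and $G\theta$ zero $\alpha$-components. Put
$$\mathbb Lv=(\mathcal Lv_u,\mathcal Hv_\alpha),\qquad \mathbb M=\mathbb L+P .$$
The operator $\mathbb M$ is symmetric and coercive on $H^1$. It equals $-\Delta_x$ plus an operator of order one (see (8)). By elliptic regularity, $\mathbb M^{-1}:H^l\to H^{l+2}$ is bounded and smooth in $q$, and
$$\langle\mathbb M^lv,v\rangle\simeq\|v\|_{H^l}^2,\qquad \mathbb L\mathbb M^{-1}=\mathbb M^{-1}\mathbb L=1-P.\tag{6}$$
By continuity, the constants are locally uniform in $q$.

## 3. The perturbation equation

### Gauge fixing

For $J=(J_\phi,J_\nu)$ put $\operatorname{div}_UJ=(i\Phi,J_\phi)-\partial^\nu J_\nu$. Since $\partial^\nu\partial^\mu F_{\mu\nu}=0$ and $\partial^\nu(i\Phi,D_\nu\Phi)=(i\Phi,D^\nu D_\nu\Phi)$, every field satisfies
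$$\operatorname{div}_US[U]=0 .$$
For a perturbation $V=(\psi,b)$ of $U$, let $Z=\operatorname{div}_UV$. Then
$$S[U+V]+\big(i(\Phi+\psi)Z,\ \partial_\nu Z\big)=S[U]+\mathcal T_UV+\mathcal N_U(V),\tag{7}$$
where
$$\mathcal T_UV=\begin{pmatrix}-D^\mu D_\mu\psi+\frac12(3|\Phi|^2-1)\psi+2ib^\mu D_\mu\Phi\\ -\partial^\mu\partial_\mu b_\nu+|\Phi|^2b_\nu-2(i\psi,D_\nu\Phi)\end{pmatrix},\tag{8}$$
$$\mathcal N_U(V)=\begin{pmatrix}2ib^\mu D_\mu\psi+\bar\Phi\psi^2+(b^\mu b_\mu+\frac12|\psi|^2)(\Phi+\psi)\\ (2(\Phi,\psi)+|\psi|^2)b_\nu-(i\psi,D_\nu\psi)\end{pmatrix}.$$
This is a direct expansion, using $(\Phi,\psi)+i(i\Phi,\psi)=\bar\Phi\psi$ and
$$(D^\mu-ib^\mu)(D_\mu-ib_\mu)=D^\mu D_\mu-2ib^\mu D_\mu-i(\partial^\mu b_\mu)-b^\mu b_\mu .$$

**Lemma 3.** *Suppose the right side of (7) equals $J$, where $\operatorname{div}_{U+V}J=0$. If $Z=\kappa_0\partial_tZ=0$ at some time, then $S[U+V]=J$ at all later times.*

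*Proof.* Applying $\operatorname{div}_{U+V}$ to (7) gives
$$(\kappa_0\partial_t^2+\varepsilon\kappa_1\partial_t-\Delta+|\Phi+\psi|^2)Z=0 .$$
In our applications the potential is bounded and $Z$ has finite energy. So $Z=0$ by uniqueness. ∎

### Function spaces

Extend $q$ to $\Sigma=(-2,T)\times\mathbb R^{d-2}$ by a higher-order reflection: $q(\tau)=\sum_jc_jq(-\lambda_j\tau)$ for $\tau<0$, with $\lambda_j\in(0,T/2)$ and $\sum_jc_j(-\lambda_j)^l=1$ for $0\le l\le m+1$. The extension is bounded and has gradient in $H^m(\Sigma)$. It need not solve (2).

Write $\hat\partial_\alpha=\varepsilon^{-1}\partial_\alpha$ and $\hat\partial^\alpha=\varepsilon^{-1}\partial^\alpha$ for the slow derivatives. Put
$$\square=\kappa_0\partial_\tau^2+\kappa_1\partial_\tau-\Delta_y,\qquad r=k+1,\qquad \|v\|_{j,l}=\|v\|_{H^j(\Sigma;H^l(\mathbb R^2))}.$$
Since $\dim\Sigma=d-1$, the assumptions on $k$ and $m$ give the following.

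- The norm $\|\cdot\|_{j,l}$ is an algebra norm for $j\ge k$ and $l\ge2$, and $\|\cdot\|_{k+1,r}$ controls the $C^2$ norm.
- We have $q\in W^{k+2,\infty}(\Sigma)$. So bounded operators in $x$ that depend smoothly on $q$ act boundedly on $H^j(\Sigma;\cdot)$ for $j\le k+2$.
- We have $m\ge k+3$. So $\hat\partial q$ and $\hat\partial^2q$ lie in $H^{k+2}(\Sigma)\cap W^{k,\infty}(\Sigma)$.

Call a function *regular* if it is bounded in $H^{k+2}(\Sigma;H^l)\cap W^{k,\infty}(\Sigma;H^l)$ for each $l$, uniformly in $\varepsilon$.

### The ansatz

Let $\chi_\alpha,n_\alpha$ denote $\chi_\xi,n_\xi$ for $\xi=\hat\partial_\alpha q$, and let $U^\circ=(\mathfrak u(x;q),\varepsilon\chi_\alpha)$. For this field,
$$(D_\alpha\varphi,F_{\alpha a})=\varepsilon n_\alpha,\qquad F_{\alpha\beta}=\varepsilon^2\Omega(\hat\partial_\alpha q,\hat\partial_\beta q).$$
Since $S^{2d}(\mathfrak u)=0$ and $G^*n_\alpha=0$, we get $S[U^\circ]=\varepsilon^2s$ with
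$$s_u=\kappa_0\mathcal D_0n_0+\kappa_1n_0-\sum_{j\ge3}\mathcal D_jn_j,\qquad s_\alpha=-\varepsilon\hat\partial^\beta\,\Omega(\hat\partial_\beta q,\hat\partial_\alpha q).$$
Here $\mathcal D_\alpha(\psi,b)=(\hat\partial_\alpha\psi-i\chi_\alpha\psi,\hat\partial_\alpha b)$. Each term of $s_u$ and of $\varepsilon^{-1}s_\alpha$ is a profile times a nonempty product of components of $\hat\partial q$ and $\hat\partial^2q$. Together with (5) and (2), this gives
$$s_u\text{ and }\varepsilon^{-1}s_\alpha\text{ are regular},\qquad Ps=0\ \text{ for }\tau\ge0.\tag{9}$$

From (8), $\mathcal T_{U^\circ}=\varepsilon^2\mathcal P_0$, where
$$\mathcal P_0=\square+\varepsilon^{-2}\mathbb L+\varepsilon^{-1}B+\mathcal R_0 .$$
For $v=(\psi,b)$, the only nonzero components of $Bv$ and $\mathcal R_0v$ are
$$(Bv)_\phi=2ib^\alpha n_{\alpha,\phi},\qquad (Bv)_\alpha=-2(i\psi,n_{\alpha,\phi}),$$
$$(\mathcal R_0v)_\phi=2i\chi^\alpha\hat\partial_\alpha\psi+(i\hat\partial^\alpha\chi_\alpha+\chi^\alpha\chi_\alpha)\psi .$$
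Similarly,
$$\mathcal N_{U^\circ}(\varepsilon^2v)=\varepsilon^4\big(Q(v,v)+\varepsilon\mathcal N_1(v)\big).$$
The symmetric bilinear map $Q$ collects the quadratic terms that do not contain $D_\alpha$. It involves at most one $x$-derivative and no slow derivative. The rest, $\mathcal N_1$, is a polynomial in $v,\hat\partial v,\varepsilon$ that is at least quadratic in $(v,\hat\partial v)$.

We need two cancellations:
$$PBP=0,\qquad PQ(Pv,Pv)=0.\tag{10}$$
The first holds because $B$ exchanges the $u$-components and the $\alpha$-components.

For the second, let $n$ be a zero mode. Apply (7) to the static planar fields $\mathfrak u$ and $n$, for which $Z=G^*n=0$. This shows that $Q(n,n)$ is the quadratic part of $S^{2d}(\mathfrak u+n)$. Now $\mathfrak B(\mathfrak u+n)=\frac12\mathfrak B''(n,n)$, so (4) gives $Q(n,n)=\frac12\mathfrak B'(\mathfrak u)^*\mathfrak B''(n,n)$. This is orthogonal to $\ker\mathfrak B'(\mathfrak u)$, which contains the zero modes.

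## 4. The linear estimate

In this section all unknowns and sources vanish for $\tau<-1$. Write $v^\top=Pv$ and $v^\perp=v-Pv$, and set
$$\|v\|_{\mathcal X}=\|v\|_{k+1,r}+\varepsilon^{-1}\|v^\perp\|_{k,r+1}.$$

**Proposition 4.** *Let $\mathcal Rv$ be a linear combination of $v,\nabla_xv,\nabla_yv,\kappa_0\partial_\tau v$, with coefficients bounded in $W^{k,\infty}(\Sigma;W^{r,\infty}(\mathbb R^2))$. If $Pg=0$, then*
$$(\square+\varepsilon^{-2}\mathbb L+\varepsilon^{-1}B+\mathcal R)v=f+\varepsilon^{-1}g$$
*has a unique solution, and for $0<\varepsilon\le1$,*
$$\|v\|_{\mathcal X}\le C\big(\|f\|_{k,r}+\|g\|_{k+1,r}\big).$$

For fixed $\varepsilon$ this is a constant-coefficient wave or heat system with lower-order terms. Existence, uniqueness, regularity and the energy identities are standard. What must be proved is that $C$ does not depend on $\varepsilon$.

At a fixed time, let $\|\cdot\|$ and $\|\cdot\|_+$ be the norms of $L^2_yH^r_x$ and $L^2_yH^{r+1}_x$. A dot denotes $\partial_\tau$, and $\int^\tau$ is the integral from $-1$ to $\tau$. Put
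$$E_0[w]=\|w\|^2+\|\nabla_yw\|^2+\kappa_0\|\dot w\|^2,\qquad E_1[w]=E_0[w]+\varepsilon^{-2}\|w\|_+^2 .$$

**Lemma 5.**

(a) *If $\square w=f$, then $E_0[w](\tau)+\int^\tau\|\dot w\|^2\le C\int^\tau\|f\|^2$.*

(b) *If $(\square+\varepsilon^{-2}\mathbb M)w=f+\varepsilon^{-1}g$, then $E_1[w](\tau)+\int^\tau\|\dot w\|^2\le C\int^\tau(\|f\|^2+\|\dot g\|^2)$.*

*Proof.* Part (a) is the usual energy inequality, obtained by pairing with $\dot w$.

For (b), let $(w,w')_l=\int\langle\mathbb M^lw,w'\rangle\,dy$ and
$$\mathcal E=\kappa_0(\dot w,\dot w)_r+(\nabla_yw,\nabla_yw)_r+\varepsilon^{-2}(w,w)_{r+1}.$$
By (6), $\mathcal E\simeq E_1[w]$. Slow derivatives of $\mathbb M^l$ define bounded forms on $H^l$. So pairing the equation with $\dot w$ in $(\cdot,\cdot)_r$ gives
$$\tfrac12\dot{\mathcal E}+\kappa_1(\dot w,\dot w)_r\le C\mathcal E+C(\|f\|+\mathcal E^{1/2})\|\dot w\|+\varepsilon^{-1}(g,\dot w)_r .$$
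Because $\kappa_0+\kappa_1>0$, Young's inequality bounds the middle term on the right by $C(\|f\|^2+\mathcal E)+\frac12\kappa_1(\dot w,\dot w)_r$. The last term equals
$$\tfrac d{d\tau}(g,\varepsilon^{-1}w)_r+O\big((\|g\|+\|\dot g\|)\mathcal E^{1/2}\big).$$
Integrate in time. Then use $|(g,\varepsilon^{-1}w)_r|\le\frac14\mathcal E+C\|g\|^2$ and $\|g(\tau)\|^2\le C\int^\tau\|\dot g\|^2$, and apply Gronwall's inequality. The bound on $\int^\tau\|\dot w\|^2$ comes from $\mathcal E$ if $\kappa_0>0$, and from the dissipation otherwise. ∎

*Proof of Proposition 4.* Let $F=f-\mathcal Rv-\varepsilon^{-1}Bv^\perp$. By (10), $P(g-Bv^\top)=0$. Applying $P$ and $1-P$ to the equation therefore gives
$$\square v^\top=F_1:=PF+[\square,P]v,$$
$$(\square+\varepsilon^{-2}\mathbb M)v^\perp=F_2+\varepsilon^{-1}(g-Bv^\top),\qquad F_2:=F-F_1 .$$
Let $\gamma$ range over multi-indices in $(\tau,y)$. Put $\|w\|_{(j)}^2=\sum_{|\gamma|\le j}\|\hat\partial^\gamma w\|^2$ and
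$$E=\sum_{|\gamma|\le k}\big(E_0[\hat\partial^\gamma v^\top]+E_1[\hat\partial^\gamma v^\perp]\big),\qquad I(\tau)=\int^\tau E+\|f\|_{k,r}^2+\|g\|_{k+1,r}^2 .$$
The commutator $[\square,P]v$ involves only $v$, $\nabla_yv$ and $\kappa_0\dot v$. Also $\nabla_xv^\top=(\nabla_xP)v^\top$, and $\nabla_xP$ is bounded on $H^r$. Hence
$$\|F_1\|_{(k)}^2+\|F_2\|_{(k)}^2\le C\big(E+\|f\|_{(k)}^2\big).$$
Lemma 5(a) now gives
$$\sum_{|\gamma|\le k}E_0[\hat\partial^\gamma v^\top](\tau)+\int^\tau\|v^\top\|_{(k+1)}^2\le CI(\tau).\tag{11}$$

Next, for $|\gamma|\le k$, we have $(\square+\varepsilon^{-2}\mathbb M)\hat\partial^\gamma v^\perp=\hat\partial^\gamma F_2+\varepsilon^{-1}g_\gamma$, where
$$g_\gamma=\hat\partial^\gamma(g-Bv^\top)-\varepsilon^{-1}[\hat\partial^\gamma,\mathbb M]v^\perp .$$
The time derivative of the last term is a sum of terms
$$(\hat\partial^{\gamma'}\mathbb M)\,\varepsilon^{-1}\hat\partial^{\gamma''}v^\perp,\qquad 1\le|\gamma'|\le k+1,\quad|\gamma''|\le k .$$
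Each $\hat\partial^{\gamma'}\mathbb M$ is bounded from $H^{r+1}$ to $H^r$, so these terms have norm at most $CE^{1/2}$. With (11), this gives $\int^\tau\|\dot g_\gamma\|^2\le CI(\tau)$. Lemma 5(b) and (11) then yield
$$E(\tau)+\int^\tau\|v\|_{(k+1)}^2\le CI(\tau).$$
Gronwall's inequality completes the proof. ∎

## 5. Proof of Theorem 1

Fix a smooth function $\rho(\tau)$ with $\rho=0$ for $\tau\le-1$ and $\rho=1$ for $\tau\ge0$. We look for $U=U^\circ+\varepsilon^2v$, where $v=(\psi,b)$ vanishes for $\tau<-1$.

**Step 1: a charge-conserving force.** Put
$$\sigma=(1-\rho)s+\rho Ps,\qquad J=\varepsilon^2\sigma-\varepsilon^4G\theta,$$
with $\theta$ to be chosen. By (9), $\sigma=0$ for $\tau\ge0$.

Since $\operatorname{div}_{U^\circ}s=0$ and $G^*P=0$, we have $\operatorname{div}_{U^\circ}\sigma=-\varepsilon\kappa_0\rho's_0$. Hence $\operatorname{div}_UJ=0$ exactly when
$$\big(\mathcal H+\varepsilon^2(\varphi,\psi)\big)\theta=(i\psi,\sigma_\phi)-\kappa_0\rho'\,\varepsilon^{-1}s_0 .\tag{12}$$

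On any fixed ball of $\|\cdot\|_{k+1,r}$, and for small $\varepsilon$, a Neumann series solves (12). The resulting map $v\mapsto\theta(v)$ is bounded and Lipschitz into $\|\cdot\|_{k+1,r+2}$, uniformly in $\varepsilon$.

Equation (12) is solved separately for each $(\tau,y)$, and its right side vanishes unless $-1\le\tau\le0$. The same is therefore true of $\theta$. In particular, $J=0$ for $\tau\ge0$.

We now require the right side of (7), with background $U^\circ$, to equal $J$. This reads
$$\mathcal P_0v+Q(v,v)+\varepsilon\mathcal N_1(v)+G\theta(v)=-\varepsilon^{-2}\rho(1-P)s.\tag{13}$$

**Step 2: the corrector.** Let
$$v_*=-\rho\,\mathbb M^{-1}(1-P)s .$$
By (6), $\varepsilon^{-2}\mathbb Lv_*$ equals the right side of (13). By (9), $(v_*)_u$ and $\varepsilon^{-1}(v_*)_\alpha$ are regular.

For $v=v_*+w$, equation (13) becomes
$$\mathcal P_0w+2Q(v_*,w)=f_*+f(w)+\varepsilon^{-1}\big(g_*+g(w)\big),\tag{14}$$
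where
$$\begin{aligned}
f_*&=-(\square+\mathcal R_0)v_*-Q(v_*,v_*)-\varepsilon^{-1}PBv_*,\\
g_*&=-(1-P)Bv_*,\\
f(w)&=-Q(w^\perp,w+w^\top)-\varepsilon\mathcal N_1(v_*+w),\\
g(w)&=-\varepsilon Q(w^\top,w^\top)-\varepsilon G\theta(v_*+w).
\end{aligned}$$

**Step 3: the contraction.** Proposition 4 applies to the left side of (14), with $\mathcal R=\mathcal R_0+2Q(v_*,\cdot)$. We have $Pg_*=0$, and $Pg(w)=0$ by (10) and $PG=0$.

The term $PBv_*$ involves only the components $(v_*)_\alpha$, which are $O(\varepsilon)$. Hence
$$\|f_*\|_{k,r}+\|g_*\|_{k+1,r}\le C .$$
Since $P$ is smoothing in $x$,
$$\|w\|_{k,r+1}+\|w^\top\|_{k+1,r+1}\le C\|w\|_{\mathcal X},\qquad \|w^\perp\|_{k,r+1}\le\varepsilon\|w\|_{\mathcal X}.$$
By the algebra property,
$$\|Q(w,w')\|_{j,r}\le C\|w\|_{j,r+1}\|w'\|_{j,r+1}\qquad(j=k,\,k+1),$$
and $\mathcal N_1$ is Lipschitz on bounded sets from $\|\cdot\|_{k+1,r}$ to $\|\cdot\|_{k,r}$.

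So on each ball $\|w\|_{\mathcal X}\le R$, both $f(w)$, measured in $\|\cdot\|_{k,r}$, and $g(w)$, measured in $\|\cdot\|_{k+1,r}$, have size and Lipschitz constant at most $C_R\varepsilon$. All four sources vanish for $\tau<-1$.

Fix $R$ large, and then take $\varepsilon$ small. Proposition 4 and the contraction principle give a solution of (14) with $\|w\|_{\mathcal X}\le R$.

**Step 4: conclusion.** For $\tau<-1$ we have $v=0$, and so $Z=0$. Lemma 3 gives $S[U]=J$, and $J=0$ for $\tau\ge0$. Thus $U_\varepsilon=U$ is a solution on $0\le t\le T/\varepsilon$, with $\|v\|_{k+1,r}\le C$.

Both $v$ and $\chi_\alpha$ are bounded in $C^2$ as functions of $(\tau,x,y)$, and hence also as functions of $(t,x,z)$. This gives $\|U_\varepsilon-U^\circ\|_*\le C\varepsilon^2$ and (3). ∎

## 6. Proof of Theorem 2

This section is not needed for Theorem 1. Perturbed data may oscillate quickly, so we now use the norms $|\cdot|_j$. Step 3 borrows from [GJ] the idea of putting the zero-mode equation in divergence form. Set
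$$e=|V|_{k+1}^2+\kappa_0|\partial_tV|_k^2,\qquad [V]^2=\sup_{0\le\tau\le T}e+\int_0^T|\partial_tV|_k^2\,d\tau .$$
We first show that the solution of $\mathcal T_{U_\varepsilon}V=\varepsilon^2f$, with arbitrary data of size $\delta$, satisfies
$$[V]^2\le C\delta^2+C\int_0^T|f|_k^2\,d\tau.\tag{15}$$

**Step 1: changing the background.** For $0\le j\le k$, a function in $H^k_yH^k_x$ is a bounded multiplier on $H^j_yH^{k-j}_x$. Moreover,
$$|V|_k^2\simeq\varepsilon^{2-d}\sum_{j\le k}\varepsilon^{2j}\|V\|^2_{H^j_yH^{k-j}_x}.$$
So such a function is a multiplier for $|\cdot|_k$, uniformly in $\varepsilon$.

By Theorem 1, $v$ is bounded in $L^\infty_\tau H^k_yH^k_x$, and its first derivatives are bounded in $L^2_\tau H^k_yH^k_x$. Comparing (8) for $U_\varepsilon$ and for $U^\circ$, we find
$$\mathcal P_0V=\tilde f,\qquad |\tilde f|_k\le|f|_k+\omega(\tau)e^{1/2},\qquad \|\omega\|_{L^2(0,T)}\le C .$$

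**Step 2: the energy.** Let $\mathbb A=\mathbb L-\Delta_z$. This is a nonnegative elliptic operator on $\mathbb R^d$, whose coefficients have bounded $\tau$-derivatives. The equation reads
$$\kappa_0\partial_t^2V+\varepsilon\kappa_1\partial_tV+\mathbb AV=\varepsilon f_1,\qquad f_1=\varepsilon\tilde f-BV-\varepsilon\mathcal R_0V,$$
and $|f_1|_k\le|\tilde f|_k+Ce^{1/2}$.

With $\Lambda=(1+\mathbb A)^k$ and the $L^2(\mathbb R^d)$ product, put
$$\mathcal E_1=\kappa_0\langle\Lambda\partial_tV,\partial_tV\rangle+\langle\Lambda\mathbb AV,V\rangle .$$
Pair the equation with $\varepsilon^{-1}\Lambda\partial_tV$ and use Young's inequality as in Lemma 5. This gives
$$\dot{\mathcal E}_1+c\kappa_1|\partial_tV|_k^2\le C(e+|\tilde f|_k^2).\tag{16}$$
By ellipticity, $e\le C(\mathcal E_1+|V|_0^2)$. By (6), $|V^\perp|_0^2\le C\langle\mathbb AV,V\rangle\le C\mathcal E_1$. Hence
$$e\le C(\mathcal E_1+|PV|_0^2).\tag{17}$$

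**Step 3: the zero modes.** Let $\Pi=P-\varepsilon PB\mathbb M^{-1}$ and $Y=\Pi V$. By (6) and (10),
$$\Pi(\mathbb L+\varepsilon B)=-\varepsilon^2PB\mathbb M^{-1}B .$$
So no negative power of $\varepsilon$ appears in the equation for $Y$:
$$\square Y=\Pi\tilde f+PB\mathbb M^{-1}BV+[\square,\Pi]V-\Pi\mathcal R_0V .$$
The right side has the form
$$\Pi\tilde f+\kappa_0K_0\partial_\tau V+\textstyle\sum_jK_j\partial_{y_j}V+K'V.$$
The operators $K_0,K_j,K'$ are uniformly bounded on $L^2(\mathbb R^2)$, and $K_0,K_j$ are uniformly Lipschitz in $(\tau,y)$.

Put $X=\partial_\tau Y-K_0V$ and $|X|_-=|(1-\Delta_y)^{-1/2}X|_0$. Moving the derivatives outside $K_0$ and $K_j$, we get
$$\kappa_0\partial_\tau X+\kappa_1X+(1-\Delta_y)Y=f_2,\qquad |f_2|_-\le C(|V|_0+|\tilde f|_0).$$
Pair this with $(1-\Delta_y)^{-1}X$. For $\mathcal E_2=\kappa_0|X|_-^2+|Y|_0^2$ we obtain
$$\tfrac12\dot{\mathcal E}_2+\kappa_1|X|_-^2\le|f_2|_-|X|_-+C|Y|_0|V|_0 .$$
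Young's inequality then gives
$$\dot{\mathcal E}_2\le C(\mathcal E_2+e+|\tilde f|_0^2).\tag{18}$$

Since $\Pi=P+O(\varepsilon)$, (17) gives $e\le C(\mathcal E_1+\mathcal E_2)$ for small $\varepsilon$. Also
$$\partial_\tau Y=(\partial_\tau\Pi)V+\varepsilon^{-1}P\partial_tV-PB\mathbb M^{-1}\partial_tV,$$
so $\mathcal E_1+\mathcal E_2\le C\delta^2$ at $\tau=0$. Add (16) and (18), and apply Gronwall's inequality with the integrable weight $1+\omega^2$. This proves (15).

**Step 4: the nonlinear problem.** The explicit form of $\mathcal N$, Step 1 and the algebra property of $H^k(\mathbb R^d)$ give, for $[V],[V']\le1$,
$$\Big(\int_0^T|\mathcal N_{U_\varepsilon}(V)-\mathcal N_{U_\varepsilon}(V')|_k^2\,d\tau\Big)^{1/2}\le C\big([V]+[V']\big)[V-V'] .$$
By (15), solving $\mathcal T_{U_\varepsilon}V=-\mathcal N_{U_\varepsilon}(V)$ with the given data is a fixed-point problem on a ball $[V]\le C\delta$. Its Lipschitz constant is at most $C'\varepsilon^{-2}\delta\le C'c_0$, so it has a solution when $c_0$ is small.

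At $t=0$ we have $Z=0$ by hypothesis. The time component of (7) gives $\kappa_0\partial_tZ=-\kappa_0S_0[U_\varepsilon+V]=0$ there. Lemma 3 therefore yields $S[U_\varepsilon+V]=0$. Finally, (3) follows from $H^k(\mathbb R^d)\subset W^{1,\infty}(\mathbb R^d)$. ∎

**Remark.** The same proof applies when $U_\varepsilon$ is replaced by an approximate solution $\hat U=U^\circ+\varepsilon^2\hat v$, where $\hat v$ and its first derivatives in $(t,x,z)$ are bounded in $L^\infty_tW^{k,\infty}(\mathbb R^d)$. Step 1 is then immediate. The residual enters $f$, so one adds $\varepsilon^{-2}\sup_t|S[\hat U]|_k$ to $\delta$. Stability is stated around an approximate solution in [GJ, §6], and around the exact solution in [GJ, Remark 1].
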